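\documentclass[11pt,oneside]{report}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem*{theoNo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\newcommand{\SH}{\mathsf{SH}}
\newcommand{\DM}{\mathsf{DM}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\perf}{\mathrm{perf}}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Loc}{Loc}

\title{Radicial motives in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
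\maketitle

\chapter{Introduction}

\section{Main results}

Kelly's thesis \cite{Kel} removes resolution of singularities from Voevodsky's theory of motives at the price of inverting the characteristic $p$. The main question it leaves is what happens at $p$, and above all whether duality holds integrally over a perfect field. That would follow from resolution of singularities, for which a proof has recently been announced (\cite{Ano}; see also \cite{JS}).

\emph{This paper falls short of that question.} It does not prove integral duality, and its results are more modest than those of \cite{Kel}. It describes completely one part of what is lost by inverting $p$, namely the part that comes from purely inseparable field extensions. Resolution of singularities is not used.

Let $k$ be a field of characteristic $p$. Write $\Rad(k)$ for the set of all fields $E$ with $k \subseteq E \subseteq k^{\perf}$. Give it the coarsest topology in which $\{E : a \in E\}$ is open and closed for each $a \in k^{\perf}$. This is a profinite space.

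For a finite purely inseparable extension $f : \Spec L \to \Spec k$, put $R_L = f_*\un$ in the category $\DM(k)$ of motives with coefficients in $\Fp$. The category $\A(k)$ of \emph{radicial motives} is the thick subcategory generated by the $R_L$. When $k$ is separably closed, it is the thick subcategory generated by the motives of all finite $k$-schemes.

\begin{theoNo}[Theorem~\ref{theo:class}]
The Balmer spectrum of $\A(k)$ is homeomorphic to $\Rad(k)$, and the support of $R_L$ is $\{E : L \subseteq E\}$. Taking supports gives a bijection between the thick tensor ideals of $\A(k)$ and the open subsets of $\Rad(k)$.
\end{theoNo}

Thus purely inseparable extensions, finite or not, correspond to prime ideals of motives. The same space is visible in the whole stable homotopy category.

\begin{theoNo}[Theorem~\ref{theo:global}]
Let $\T$ be $\SH(k)$, or the category of modules over $\mathsf{H}\ZZ$ or $\mathsf{H}\Fp$ in $\SH(k)$. There is a canonical continuous surjection
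\[ \Spc(\T^c) \to \Rad(k). \]
All of its fibres, apart from the one over $k^{\perf}$, lie in the support of $\un/p$. If $k$ is imperfect, then $\Spc(\T^c)$ has infinitely many connected components.
\end{theoNo}

We also determine which radicial motives have a strong dual.

\begin{theoNo}[Theorem~\ref{theo:dual}]
An object of $\A(k)$ is strongly dualisable in $\DM(k)$ if and only if it is a finite sum of shifts of $\un$.
\end{theoNo}

None of this structure survives inverting $p$. Invariance of $\ZZ[1/p]$-linear motives under purely inseparable extensions is due to Cisinski--D\'eglise \cite{CD15} and Suslin \cite{Sus}, and the corresponding statement for $\SH[1/p]$ is due to Elmanto--Khan \cite{EK}. Our starting point is the full faithfulness of $f_*$. This is known: the calculation behind it appears in the treatment of radicial morphisms in \cite[Chapter 4]{Kel}, and in \cite{CD19} and \cite{EK}.

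The closest analogue of our classification is the description by Balmer and Gallauer \cite{BG} of the spectrum of Artin motives, which concerns \emph{separable} extensions. Their category is rigid, and ours is not. Doubts about the behaviour of integral motives over imperfect fields are raised in \cite[Remark 3.7]{ASS}.

\section{Outline}

In Chapter~\ref{chap:radicial} we recall that $R_L$ is a compact tensor idempotent, and we calculate the morphisms between these objects.

In Chapter~\ref{chap:class} we use finitely many $R_L$ to cut the unit into orthogonal compact pieces. The construction is modelled on the idempotents of Balmer and Favi \cite{BF}. The endomorphism ring of each piece turns out to be finite dimensional, connective and local. It follows that a piece generates a minimal thick subcategory, and this gives the classification.

Chapter~\ref{chap:appl} contains the two applications.

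\section{Notation and conventions}

For a noetherian $\Fp$-scheme $X$ of finite dimension, $\DM(X)$ is the category of modules in $\SH(X)$ over the pullback of $\mathsf{H}\Fp \in \SH(\Fp)$. Modules over $\mathsf{H}\ZZ$ are defined in the same way. The letter $\T$ stands for any of these three theories, and $\T^c$ for its compact objects. We use the stable $\infty$-categorical enhancements when we need total fibres.

We write $\thick(M)$ and $\Loc(M)$ for the thick and the localising subcategory generated by $M$. The Balmer spectrum $\Spc$ is the set of prime thick tensor ideals. The supports $\{\mathfrak p : M \notin \mathfrak p\}$ form a basis of its closed sets \cite{Bal}.

We use the following facts about motives.
\begin{enumerate}
\item[(Six)] For a finite morphism $f$, the functor $f_*$ satisfies base change and the projection formula, preserves compact objects, and has a right adjoint $f^!$. It commutes with extension of coefficients. Pullback along a nilpotent immersion is an equivalence. The unit is compact, and tensor products of compact objects are compact. See \cite{Ayo} and \cite[Sections 2.3, 2.4, 4.2, 7.2]{CD19}.

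\item[(Coh)] For a field $K$ of characteristic $p$, the group $\hom_{\DM(K)}(\un,\un[n])$ is $\Fp$ if $n = 0$ and is zero otherwise. Moreover, $\hom_{\DM(K)}(\un,\un(1)[1]) = K^*/K^{*p}$, naturally in $K$. This is \cite[Lectures 3, 4]{MVW}, extended to $K$ by continuity.

\item[(Pur)] If $f$ is the morphism of spectra given by a finite extension of fields of characteristic $p$, then $f^!\un \cong \un$ in $\DM$. This is absolute purity in equal characteristic \cite[Appendix C]{DFJK}. The Thom twist is trivial, because a virtual vector bundle of rank zero over a field is trivial.
\end{enumerate}

\chapter{Radicial motives} \label{chap:radicial}

\section{The idempotents}

From now on, the letters $L$, $L'$, $L_i$ denote finite extensions of $k$ inside $k^{\perf}$, and $f_L : \Spec L \to \Spec k$ is the structural morphism.

\begin{defi}
In $\T(k)$ we put $R_L = f_{L*}\un$, and we define $C_L$ by the distinguished triangle
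\[ C_L \to \un \xrightarrow{\ \eta_L\ } R_L \to C_L[1], \]
where $\eta_L$ is the unit of the adjunction.
\end{defi}

Both objects are compact. The projection formula gives $R_L \otimes M \cong f_{L*}f_L^*M$.

\begin{lemm} \label{lemm:idem}
The following hold in $\T(k)$.
\begin{enumerate}
\item The functor $f_{L*}$ is fully faithful.
\item If $R_L \otimes M = 0$, then $f_L^*M = 0$, and $\hom(M, R_L \otimes N) = 0$ for every $N$.
\item We have $R_L \otimes R_{L'} \cong R_{LL'}$.
\item If $L' \subseteq L$, then $R_L \otimes C_{L'} = 0$.
\end{enumerate}
\end{lemm}

\begin{proof}
Put $f = f_L$, and let $q_1, q_2 : \Spec(L \otimes_k L) \to \Spec L$ be the projections. The diagonal is a nilpotent immersion and a section of both projections, so $q_1^*$ and $q_2^*$ are equivalences. The base change isomorphism $f^*f_* \to q_{2*}q_1^*$ therefore has an invertible adjoint
\[ q_1^*f^*f_* \cong q_2^*f^*f_* \to q_1^*. \]
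This adjoint is $q_1^*$ applied to the counit $f^*f_* \to \mathrm{id}$. So the counit is invertible, which proves (1).

If $f_*f^*M = 0$, then $f^*M = 0$ by (1). In that case $\hom(M, f_*f^*N) = \hom(f^*M, f^*N) = 0$. This proves (2).

The reduction of $L \otimes_k L'$ is the field $LL'$. Let $g : \Spec LL' \to \Spec L$ be the induced morphism. By base change and invariance under nilpotent immersions,
\begin{equation} \label{equa:bc}
f^*(\eta_{L'}) \text{ is isomorphic to the unit } \un \to g_*\un.
\end{equation}
Applying $f_*$ gives (3). If $L' \subseteq L$, then $g$ is the identity, so $f^*C_{L'} = 0$. This gives (4).
\end{proof}

\section{Morphisms}

\begin{lemm} \label{lemm:hom}
The following hold in $\DM(k)$.
\begin{enumerate}
\item The group $\hom(R_L \otimes R_{L'}, R_L[n])$ is $\Fp$ if $n = 0$ and is zero otherwise.
\item If $L' \not\subseteq L$, then composition with $R_L \otimes \eta_{L'}$ is the zero map
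\[ \hom(R_L \otimes R_{L'}, R_L) \to \hom(R_L, R_L). \]
\end{enumerate}
\end{lemm}

\begin{proof}
Keep the notation of \eqref{equa:bc}. By full faithfulness and adjunction, the group in (1) is
\[ \hom_{\DM(L)}(g_*\un, \un[n]) = \hom_{\DM(LL')}(\un, g^!\un[n]). \]
Now apply (Pur) and (Coh).

Suppose that the map in (2) is nonzero. Its target is $\Fp$, so its image contains the identity, and $R_L$ is a retract of $R_L \otimes R_{L'}$. Since $R_{L'} \otimes C_{L'} = 0$, we get $R_L \otimes C_{L'} = 0$. By Lemma~\ref{lemm:idem}(2) and \eqref{equa:bc}, the unit $\un \to g_*\un$ is then invertible. By (Coh), the map
\[ L^*/L^{*p} \to (LL')^*/(LL')^{*p} \]
is therefore bijective. But $LL'/L$ is a nontrivial purely inseparable extension, so there is $b \in LL' \setminus L$ with $b^p \in L$. The class of $b^p$ is a nonzero element of the kernel, which is a contradiction.
\end{proof}

\chapter{The classification} \label{chap:class}

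\section{Cutting up the unit}

Call a finite set $S$ of finite extensions of $k$ in $k^{\perf}$ \emph{admissible} if it contains $k$ and is closed under composita. The admissible sets are directed by inclusion.

For $E \in \Rad(k)$, let $E_S$ be the largest member of $S$ contained in $E$. The maps $E \mapsto E_S$ identify $\Rad(k)$ with the inverse limit of the finite sets $S$. The inverse map sends a compatible family to its union. In particular, the sets
\[ W_{S,L} = \{E : E_S = L\}, \qquad L \in S, \]
form a basis of open and closed subsets. They are nonempty, because $L \in W_{S,L}$.

\begin{defi}
For $S$ admissible and $L \in S$, put
\[ \kappa_{S,L} = R_L \otimes \bigotimes_{L' \in S,\ L' \not\subseteq L} C_{L'} \ \in \T(k)^c. \]
\end{defi}

\begin{lemm} \label{lemm:cut}
Let $S \subseteq S'$ be admissible, and let $L \in S$.
\begin{enumerate}
\item Let $L' \in S$. If $L' \subseteq L$, then $\kappa_{S,L} \otimes C_{L'} = 0$ and $\kappa_{S,L} \otimes R_{L'} \cong \kappa_{S,L}$. Otherwise $\kappa_{S,L} \otimes R_{L'} = 0$ and $\kappa_{S,L} \otimes C_{L'} \cong \kappa_{S,L}$.
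\item Let $L' \in S'$. Then $\kappa_{S,L} \otimes \kappa_{S',L'}$ is isomorphic to $\kappa_{S',L'}$ if $(L')_S = L$, and is zero otherwise.
\item The unit lies in the triangulated subcategory generated by the objects $\kappa_{S,L}$ with $L \in S$.
\end{enumerate}
\end{lemm}

\begin{proof}
Both vanishing statements in (1) follow from Lemma~\ref{lemm:idem}(4). The isomorphisms then follow from the triangle that defines $C_{L'}$. For (2), apply (1) to $\kappa_{S',L'}$ and to each tensor factor of $\kappa_{S,L}$ in turn.

For (3), tensor together the triangles $C_L \to \un \to R_L$ for all $L \in S$. This exhibits $\un$ as an iterated extension of the objects
\[ \bigotimes_{L \in I} R_L \otimes \bigotimes_{L \in S \setminus I} C_L, \qquad I \subseteq S. \]
Let $L_I$ be the compositum of the members of $I$. By Lemma~\ref{lemm:idem}(3) and (4), the displayed object vanishes unless $I = \{L \in S : L \subseteq L_I\}$. In that case it is $\kappa_{S,L_I}$.
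\end{proof}

\section{Minimality of the pieces}

In this section we work in $\DM(k)$ and fix $\kappa = \kappa_{S,L}$. We write $\pi_n N = \hom(\kappa[n], N)$.

\begin{prop} \label{prop:end}
The graded ring $\pi_*\kappa$ is finite dimensional over $\Fp$. It vanishes in negative degrees, and $\pi_0\kappa = \Fp$. In particular, $\kappa \neq 0$.
\end{prop}

\begin{proof}
Let $L_1, \dots, L_m$ be the members of $S$ that are not contained in $L$. Then $\kappa$ is the total fibre of the cube
\[ I \mapsto Q_I = R_L \otimes \bigotimes_{i \in I} R_{L_i}, \qquad I \subseteq \{1, \dots, m\}. \]
The cone of $\kappa \to Q_\varnothing = R_L$ is an iterated extension of shifts of the $Q_I$ with $I \neq \varnothing$. Since $\kappa \otimes R_{L_i} = 0$, Lemma~\ref{lemm:idem}(2) shows that $\pi_*Q_I = 0$ for these $I$. Hence $\pi_*\kappa = \pi_*R_L$.

The mapping spectrum from $\kappa$ to $R_L$ is the total cofibre of the cube of mapping spectra from $Q_I$ to $R_L$. By Lemma~\ref{lemm:idem}(3) and Lemma~\ref{lemm:hom}(1), each of these is $\Fp$, concentrated in degree zero. So $\pi_*R_L$ is the homology of a complex
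\[ \dots \to \bigoplus_{|I| = 2} \hom(Q_I, R_L) \to \bigoplus_{|I| = 1} \hom(Q_I, R_L) \to \hom(R_L, R_L) \]
of finite dimensional vector spaces in degrees $0, \dots, m$. The last differential is zero by Lemma~\ref{lemm:hom}(2).
\end{proof}

\begin{prop} \label{prop:min}
If $N \in \thick(\kappa)$ is nonzero, then $\thick(N) = \thick(\kappa)$.
\end{prop}

\begin{proof}
We construct a residue field object, in the manner of \cite{Nee}. Put $\C = \Loc(\kappa)$. This category is closed under tensor products, because $\kappa \otimes \kappa \cong \kappa$. The natural maps
\[ \kappa \otimes M \to R_L \otimes M \leftarrow M \]
are invertible for $M = \kappa$ by Lemma~\ref{lemm:cut}(1), and hence for all $M \in \C$. They define a natural isomorphism $\lambda_M : \kappa \otimes M \to M$ with $\lambda_{M \otimes M'} = \lambda_M \otimes M'$.

\emph{A $t$-structure.} The object $\kappa$ is a compact generator of $\C$, and $\pi_n\kappa = 0$ for $n < 0$. By \cite[Theorem 1.3]{HKM}, the vanishing conditions on $\pi_*$ define a $t$-structure on $\C$, and $\pi_0$ identifies its heart with the modules over $\pi_0\kappa = \Fp$. The subcategory $\C_{\geq 0}$ is generated by $\kappa$ under colimits and extensions. It is therefore closed under tensor products.

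Let $u : \kappa \to P = \tau_{\leq 0}\kappa$ be the truncation. Since $\pi_*\kappa$ is finite dimensional, the Postnikov tower of $\kappa$ shows that
\begin{equation} \label{equa:post}
\kappa \in \thick(P).
\end{equation}

\emph{A multiplication on $P$.} The fibre of $u$ lies in $\C_{\geq 1}$, and so does the fibre of $u \otimes P$. The latter has no nonzero maps to $P$. So there is a morphism $\mu : P \otimes P \to P$ with $\mu \circ (u \otimes P) = \lambda_P$.

\emph{The object $P \otimes N$ is a sum of shifts of $P$.} Given $x : \kappa[n] \to P \otimes N$, put
\[ \tilde x = (\mu \otimes N) \circ (P \otimes x) : P \otimes \kappa[n] \to P \otimes N. \]
Then
\[ \tilde x \circ (u \otimes \kappa[n]) = \lambda_{P \otimes N} \circ (\kappa \otimes x) = x \circ \lambda_{\kappa[n]}. \]
The source of $\tilde x$ is isomorphic to $P[n]$, whose only nonzero homotopy group is $\pi_n = \Fp$. The displayed identity says that $\tilde x$ sends a generator of this group to $x$. Now let $x$ run through a homogeneous basis of $\pi_*(P \otimes N)$. The sum of the maps $\tilde x$ is an isomorphism on $\pi_*$, and so it is an isomorphism.

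\emph{Conclusion.} Since $\kappa \otimes N \cong N \neq 0$, it follows from \eqref{equa:post} that $P \otimes N \neq 0$. Hence a shift of $P$ is a summand of $P \otimes N$. Also $P \otimes N \in \Loc(N)$, because $P \in \Loc(\kappa)$. So $P \in \Loc(N)$, and \eqref{equa:post} gives $\kappa \in \Loc(N)$. As $\kappa$ and $N$ are both compact, this implies $\kappa \in \thick(N)$ by \cite[Lemma 4.4.5]{Nee01}.
\end{proof}

\section{Supports and ideals}

Let $\A_S \subseteq \DM(k)$ be the thick subcategory generated by the $R_L$ with $L \in S$. By Lemma~\ref{lemm:idem}(3), it is a tensor subcategory. It contains every $\kappa_{S,L}$, and $\A(k)$ is the union of the $\A_S$.

For $M \in \A_S$, Lemma~\ref{lemm:cut}(1) gives $M \otimes \kappa_{S,L} \in \thick(\kappa_{S,L})$. Proposition~\ref{prop:min} then leaves two possibilities:
\begin{equation} \label{equa:dich}
M \otimes \kappa_{S,L} = 0 \qquad \text{or} \qquad \thick(M \otimes \kappa_{S,L}) = \thick(\kappa_{S,L}).
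\end{equation}

\begin{defi}
For $M \in \A_S$, let $\sigma(M) \subseteq \Rad(k)$ be the union of those $W_{S,L}$ for which $M \otimes \kappa_{S,L} \neq 0$.
\end{defi}

\begin{lemm} \label{lemm:supp}
The open and closed set $\sigma(M)$ does not depend on $S$. It has the following properties.
\begin{enumerate}
\item $\sigma(\kappa_{S,L}) = W_{S,L}$ and $\sigma(R_L) = \{E : L \subseteq E\}$.
\item $\sigma(M \oplus N) = \sigma(M) \cup \sigma(N)$ and $\sigma(M \otimes N) = \sigma(M) \cap \sigma(N)$.
\item $\sigma(M[1]) = \sigma(M)$, and $\sigma(M) \subseteq \sigma(M') \cup \sigma(M'')$ for each distinguished triangle $M' \to M \to M'' \to M'[1]$.
\item If $\sigma(N) \subseteq \sigma(M)$, then $N$ lies in the thick tensor ideal of $\A(k)$ generated by $M$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $S \subseteq S'$ and $L' \in S'$, and put $L = (L')_S$. Tensor \eqref{equa:dich} with the nonzero object $\kappa_{S',L'}$ and use Lemma~\ref{lemm:cut}(2). This shows that $M \otimes \kappa_{S',L'}$ vanishes if and only if $M \otimes \kappa_{S,L}$ does. So $\sigma(M)$ is independent of $S$.

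Property (1) follows from Lemma~\ref{lemm:cut}(1) and (2). The statements about sums, shifts and triangles are immediate. For tensor products, suppose that $M \otimes \kappa_{S,L} \neq 0$. By \eqref{equa:dich}, the objects $N \otimes M \otimes \kappa_{S,L}$ and $N \otimes \kappa_{S,L}$ then generate the same thick subcategory. So one of them vanishes exactly when the other does.

For (4), choose $S$ with $M, N \in \A_S$. By Lemma~\ref{lemm:cut}(3), $N$ lies in the thick subcategory generated by the objects $N \otimes \kappa_{S,L}$. If such an object is nonzero, then $W_{S,L} \subseteq \sigma(M)$. In that case $\kappa_{S,L}$ lies in the ideal generated by $M$, by \eqref{equa:dich}.
\end{proof}

\begin{theo} \label{theo:class}
The assignments
\[ \mathcal I \mapsto \bigcup_{M \in \mathcal I} \sigma(M), \qquad U \mapsto \{M : \sigma(M) \subseteq U\} \]
are inverse bijections between the thick tensor ideals of $\A(k)$ and the open subsets of $\Rad(k)$. The map $E \mapsto \{M : E \notin \sigma(M)\}$ is a homeomorphism
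\[ \Rad(k) \xrightarrow{\ \sim\ } \Spc(\A(k)) \]
which carries $\sigma(M)$ to the support of $M$.
\end{theo}

\begin{proof}
Both assignments are well defined by Lemma~\ref{lemm:supp}. An open set is a union of sets $W_{S,L} = \sigma(\kappa_{S,L})$, so it can be recovered from its ideal.

Conversely, suppose that $\sigma(N) \subseteq \bigcup_{M \in \mathcal I} \sigma(M)$. Since $\sigma(N)$ is compact and $\mathcal I$ is closed under finite sums, we have $\sigma(N) \subseteq \sigma(M)$ for a single $M \in \mathcal I$. Then $N \in \mathcal I$ by Lemma~\ref{lemm:supp}(4). This proves the first statement.

The sets $\sigma(M)$ are exactly the open and closed subsets of $\Rad(k)$, and $\sigma$ turns tensor products into intersections. So prime ideals of $\A(k)$ correspond to prime ideals of the Boolean algebra of these subsets. By Stone duality, the latter correspond to the points of $\Rad(k)$. The resulting bijection matches a basis of closed sets on one side with a basis of closed sets on the other, so it is a homeomorphism.
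\end{proof}

\begin{exam}
Suppose that $[k : k^p] = p$, as for $k = \Fp(t)$. Then $\Rad(k)$ consists of the fields $k_n = k^{1/p^n}$ and their limit $k^{\perf}$. The isolated point $k_n$ is the support of the cone of $R_{k_n} \to R_{k_{n+1}}$. This cone is a nonzero compact motive which vanishes over $k_{n+1}$.
\end{exam}

\chapter{Motivic applications} \label{chap:appl}

\section{The spectrum of the stable homotopy category}

\begin{theo} \label{theo:global}
Let $\T$ be $\SH(k)$, or the category of modules over $\mathsf{H}\ZZ$ or $\mathsf{H}\Fp$ in $\SH(k)$. There is a unique map $\rho : \Spc(\T^c) \to \Rad(k)$ such that
\[ \rho^{-1}(W_{S,L}) = \supp(\kappa_{S,L}) \]
for all $S$ and $L$. It is continuous and surjective. If $\rho(\mathfrak p) \neq k^{\perf}$, then $\mathfrak p \in \supp(\un/p)$. If $k$ is imperfect, then $\Spc(\T^c)$ has infinitely many connected components.
\end{theo}

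\begin{proof}
Fix a prime $\mathfrak p$ and an admissible set $S$. By Lemma~\ref{lemm:cut}(3), some $\kappa_{S,L}$ lies outside $\mathfrak p$. By Lemma~\ref{lemm:cut}(2), this $L$ is unique, and the fields so obtained are compatible as $S$ varies. This defines $\rho(\mathfrak p)$.

For a fixed $S$, the sets $\supp(\kappa_{S,L})$ form a finite partition of $\Spc(\T^c)$ into closed subsets. They are therefore also open, and $\rho$ is continuous.

Extension of coefficients sends $\kappa_{S,L} \in \T$ to the object of the same name in $\DM(k)$, which is nonzero by Proposition~\ref{prop:end}. Since $\kappa_{S,L} \otimes \kappa_{S,L} \cong \kappa_{S,L}$, no tensor power of $\kappa_{S,L}$ vanishes. So its support is nonempty \cite[Corollary 2.4]{Bal}, and the image of $\rho$ is dense. The image is also closed, because $\Spc(\T^c)$ is quasi-compact and $\Rad(k)$ is Hausdorff. Thus $\rho$ is surjective.

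Suppose that $E = \rho(\mathfrak p)$ is not $k^{\perf}$. Choose $L' \not\subseteq E$ and an admissible set $S$ containing $L'$. Then $C_{L'}$ is a tensor factor of $\kappa_{S,E_S}$, so $C_{L'} \notin \mathfrak p$. By the theorem of Elmanto and Khan \cite{EK}, the functor $f_{L'}^*$ is an equivalence on $\SH[1/p]$. Hence $C_{L'}[1/p] = 0$. Since $C_{L'}$ is compact, its identity is killed by some power $p^r$. It follows that $C_{L'}$ is a summand of $C_{L'} \otimes \un/p^r$, and so it lies in the ideal generated by $\un/p$. Therefore $\un/p \notin \mathfrak p$.

Finally, if $k$ is imperfect, then $\Rad(k)$ is infinite and totally disconnected. This gives the last statement.
\end{proof}

\section{Dualisable radicial motives}

\begin{theo} \label{theo:dual}
An object of $\A(k)$ is strongly dualisable in $\DM(k)$ if and only if it is a finite sum of shifts of $\un$.
\end{theo}

\begin{proof}
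Such sums are clearly dualisable. For the converse, write $H^n(M) = \hom(\un, M[n])$.

We claim that for every $M \in \A(k)$, the graded group $H^*(M)$ is finite dimensional and the map
\begin{equation} \label{equa:res}
H^*(M) \to H^*(R_L \otimes M)
\end{equation}
is bijective for all $L$. It suffices to check this for $M = R_{L'}$. In that case \eqref{equa:res} is the pullback from $L'$ to $LL'$ on motivic cohomology of weight zero, and (Coh) applies.

Now let $M \in \A(k)$ be strongly dualisable. A homogeneous basis of $H^*(M)$ defines a morphism from a finite sum of shifts of $\un$ to $M$. Let $N$ be its cone. Then $N$ is a strongly dualisable object of $\A(k)$, and $H^*(N) = 0$. We must show that $N = 0$.

Since $N$ is strongly dualisable, the projection formula gives $f_L^!N \cong f_L^!\un \otimes f_L^*N$. By (Pur), this is $f_L^*N$. Using \eqref{equa:res}, we obtain
\[ \hom(R_L, N[n]) = \hom(\un, f_L^!N[n]) \cong H^n(R_L \otimes N) \cong H^n(N) = 0 \]
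for all $L$ and $n$. The object $N$ lies in the thick subcategory generated by the $R_L$, so $\hom(N,N) = 0$.
\end{proof}

\end{document}
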